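# Exact exponents for multiparty state merging and assisted entanglement distillation

Claude

*Autonomous unpublished manuscript*

## Abstract

In a quantum network, local measurements and classical messages can move a distributed state to one receiver, or concentrate its entanglement between two chosen nodes. Dutil's thesis gave protocols for these tasks in which all parties measure at once. We determine how well any protocol can do.

For merging an arbitrary state of $m$ senders to a receiver with side information, we give a single-letter formula for the strong converse exponent. Such a formula was known only for one sender. For distillation from a pure state with $m$ helpers, we find the strong converse exponent, the error exponent and the zero-error rate. Results of this kind were known only for one helper. In each case, simultaneous measurements in random bases are optimal among all LOCC protocols. For mixed states, we show that one message to the helper can multiply the distillation rate by an arbitrarily large factor, which answers a question from the thesis.

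## 1 Introduction

### 1.1 Motivation

Consider a line of repeater stations joining Alice to Bob, with an entangled pair on every link. The rate at which the endpoints can obtain ebits is set by the weakest link. More generally, for a pure state shared with helpers $C_1,\dots,C_m$, the rate is the min-cut entropy $\min_T H(AT)$ [2, 3]. Its proof rests on state merging. Senders $C_1,\dots,C_m$ can merge their systems to a receiver $B$ at entanglement rates $r_i$ exactly when $\sum_{i\in T}r_i\ge H(T|\overline TB)$ for every set $T$ of senders [2].

Dutil [1], in joint work with Hayden, studied both tasks when the parties measure simultaneously. He proved a sufficient min-entropy condition for one-shot merging. He also obtained the min-cut rate for most states, assuming a multiparty typicality conjecture. Colomer and Winter [4] later proved the expected achievability bounds without the conjecture (see also [5]), and Collins [6] has shown that simultaneous typicality fails.

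These results do not give the best fidelity at a prescribed rate. Exact exponents are known for bipartite concentration [7], for distillation with one helper (Vrana [8]), and for merging with one sender (Berta, Cheng, Rubboli and Tomamichel [9]). In each of these cases the relevant cuts are nested. With two or more senders or helpers the cuts cross, and the projectors associated with crossing cuts do not commute [10].

We overcome this difficulty by using the fact that the rate constraints are additive over the parties. For such constraints, it turns out that one nested chain of cuts controls all the others.

### 1.2 Summary

Section 2 introduces the random measurement and the entropic quantity in our formulas. Section 3 treats merging, and Section 4 treats assisted distillation, with two examples. The appendix proves the random matrix estimates.

### 1.3 Contributions

**I. The strong converse exponent of multiparty merging.** Theorem 3.1 gives the exponent for every state, every number of senders and every rate tuple. The converse allows arbitrary communication among all parties.

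**II. Exponents with many helpers.** Theorem 4.1 gives both exponents and the zero-error rate of pure-state assisted distillation. The strong converse exponent can be $m+1$ times the best bound obtained from any single cut.

**III. Matching one-shot bounds.** Propositions 3.2 and 4.2 characterize the one-shot fidelity of both tasks by a convex program. They apply at all fidelities, with overheads independent of the dimensions.

**IV. Feedback for mixed states.** Proposition 4.3 answers the question in [1, Section 6.2] of whether general LOCC is more powerful than broadcast assistance.

## 2 Preliminaries

### 2.1 Cut norms

All spaces are finite-dimensional, logarithms are binary, and fidelity means squared fidelity. We write $\Phi^M$ for a maximally entangled vector of rank $M$ and $H_\alpha$ for the Rényi entropy. A set $T\subseteq\{1,\dots,m\}$ also denotes the system $\bigotimes_{i\in T}C_i$. For a real vector $x$, put $x(S)=\sum_{i\in S}x_i$.

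For a vector $v$, not necessarily normalized, $v^S$ is the marginal of $|v\rangle\langle v|$ on $S$, and
$$\|v\|_S:=\|v^S\|_\infty^{1/2}.$$
This is the largest overlap of $v$ with a unit vector that is a product across the cut. It is multiplicative under tensor products, and $\|v\|_\emptyset=\|v\|$. By Nielsen's theorem [11], a bipartite unit vector with $\|v\|_A^2\le1/M$ can be converted exactly into $\Phi^M$ by LOCC.

For $\rho\ge0$, let $\tau(\rho,a)$ be the sum of the eigenvalues of $\rho$ that exceed $a$. For matrices $X$ and $Z$,
$$\|Z\|_\infty^2\le a\quad\Longrightarrow\quad\tau(XX^\dagger,4a)\le4\|X-Z\|_2^2.\tag{1}$$
Indeed, if $\Pi$ projects onto the eigenvalues of $XX^\dagger$ above $4a$, then $\|\Pi Z\|_2^2\le a\operatorname{Tr}\Pi\le\|\Pi X\|_2^2/4$.

### 2.2 Random measurements

Let $v$ be a vector on $AC_1\cdots C_mB$, and let $g_i\in C_i$ be independent standard complex Gaussian vectors. Define
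$$v(g):=(\langle g_1|\otimes\cdots\otimes\langle g_m|)\,v,$$
viewed as a matrix with rows indexed by $A$ and columns by $B$. Since $\mathbb E|g_i\rangle\langle g_i|=I$, this is the unnormalized outcome of a measurement, and $\mathbb E\langle u(g),v(g)\rangle=\langle u|v\rangle$.

The contribution of an outcome to the fidelity is homogeneous of degree two in each $g_i$. The fidelity of this measurement therefore equals the average fidelity of measurements in independent Haar-random bases. In particular, some fixed bases do at least as well.

**Lemma 2.1.** *Let $Y=v(g)$, let $a>0$, and let $\ell\ge1$ be an integer.*

*(a) If $\|v\|_{AT}^2\le a$ for all $T$, then $\mathbb E\operatorname{Tr}(YY^\dagger)^\ell\le(\ell!)^ma^{\ell-1}\|v\|^2$. If also $\|v\|^2\le Da$ with $D\ge1$, then $\mathbb E\|Y\|_\infty^2\le2a\lceil\log 2D\rceil^m$.*

*(b) $\mathbb E\,YY^\dagger=v^A$ and $\mathbb E(YY^\dagger-v^A)^2=\sum_{T\ne\emptyset}\operatorname{Tr}_T[(v^{AT})^2]$.*

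*(c) For $t\ge1$,*
$$\mathbb E\,\tau\big(YY^\dagger,(4t)^ma\big)\le8^m\sum_T\big[\tau(v^{AT},a)+\ell!\,t^{1-\ell}\|v\|^2\big].$$

*(d) If $\|v\|=1$ and $q\ge2$, then*
$$\Pr\big[\|Y\|_2^2<\tfrac12\big]\le(2q^m)^q\Big(\sum_{T\neq\emptyset}\operatorname{Tr}(v^T)^2\Big)^{q/2}.$$

The proof is in Appendix A. Part (a) is a form of the iterated noncommutative Khintchine inequality [12, 13].

### 2.3 A weighted Rényi entropy

Let $v\ne0$ be a vector on a set $V$ of $k$ systems together with one further system $B$. Given weights $\theta\in[0,1]^V$, label the systems so that $\theta_1\ge\dots\ge\theta_k$. Put $\theta_0=1$, $\theta_{k+1}=0$, and
$$S_j=\{1,\dots,j\},\qquad\lambda_j=\theta_j-\theta_{j+1}\qquad(0\le j\le k).$$
The $\lambda_j$ sum to one, and $\sum_j\lambda_j\,x(S_j)=\theta\cdot x$ for all $x\in\mathbb R^V$.

**Definition 2.2.** With $\sigma_j$ ranging over the positive definite density operators on $S_j$,
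$$\Gamma_\theta(v):=\inf_{\sigma_1,\dots,\sigma_k}\log\big\|\sigma_k^{-\lambda_k/2}\cdots\sigma_1^{-\lambda_1/2}v\big\|^2.$$

Factors with $\lambda_j=0$ drop out, so the ordering of equal weights is irrelevant. For a unit vector and $\theta=t\mathbf 1_S$, the value is $tH_{1/(1+t)}(S)$.

Related interpolations between Rényi entropies of different cuts, defined through many-copy limits, appear in [10, 14]. The ordered product above is suggested by interpolation of Haagerup tensor products [15], and the sorting of weights by the Lovász extension of a set function [16].

## 3 Multiparty State Merging

### 3.1 Definitions and main theorem

Let $\psi$ be a pure state of $RC_1\cdots C_mB$. The reference $R$ is inaccessible, and we restrict it to the support of $\psi^R$. Sender $i$ holds $C_i$ and shares $\Phi^{K_i}$ with the receiver, who holds $B$. The target is $\psi$ with all the $C_i$ at the receiver, together with a state $\Phi^{L_i}$ between each sender and the receiver. The cost of sender $i$ is $e_i=\log(K_i/L_i)$.

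Let $F$ be the supremum of the fidelity with the target over all LOCC protocols among the $m+1$ parties. For $r\in\mathbb R^m$, let $F_n(r)$ be the supremum of $F$ for $\psi^{\otimes n}$ over all $K_i,L_i$ with $e_i\le nr_i$. Finally, put
$$\xi:=(\psi^R)^{1/2}\psi.$$

**Theorem 3.1 (Strong converse exponent of $m$-party merging).** *For every $\psi$ and $r\in\mathbb R^m$,*
$$\lim_{n\to\infty}-\frac1n\log F_n(r)=E(r):=\max_{\theta\in[0,1]^m}\big[-\Gamma_{(1,\theta)}(\xi)-\theta\cdot r\big],$$
*where $R$ has weight $1$ and $C_i$ has weight $\theta_i$. The bound $F_n(r)\le2^{-nE(r)}$ holds for every $n$, even for separable operations. The exponent is attained by simultaneous measurements and one message from each sender.*

For $m=1$, set $\alpha=1/(1+\theta)$. Optimizing $\sigma_2$ by Hölder's inequality gives
$$\Gamma_{(1,\theta)}(\xi)=\inf_{\sigma^R}\frac1\alpha\log\operatorname{Tr}\big(\sigma^{(\theta-1)/2}\,\xi^{RC_1}\,\sigma^{(\theta-1)/2}\big)^\alpha.$$
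The theorem then reduces to the club-sandwiched formula of [9].

In general, $E(r)$ vanishes on the rate region, by [2] and continuity. If the constraint for $T$ is violated, the weights $\theta=t\mathbf 1_T$ give the one-sender exponent for the group $T$, which is positive [9].

### 3.2 Merging by random measurements

Define
$$J(e):=\max\big\{|\langle\chi|\xi\rangle|^2:\ \|\chi\|_{RT}^2\le2^{e(T)}\text{ for all }T\subseteq\{1,\dots,m\}\big\}.$$
With $\phi=(\psi^R)^{1/2}\chi$, this is the largest fidelity between $\psi$ and a vector satisfying $\phi^{RT}\le2^{e(T)}\psi^R\otimes I^T$ for all $T$, including the empty set. For one sender, it corresponds to the partially smoothed min-entropy of [17].

**Proposition 3.2 (Compare to Theorem 4.1.2 of [1]).** *Let $L=\prod_iL_i$, $0<\delta\le1$ and $c=\log(2m/\delta^2)$. Then*
$$\frac{J(e)}{2\lceil\log(2d_RL)\rceil^m}\le F\le J(e),\qquad\sqrt F\ge\sqrt{J(e-c\mathbf 1)}-\delta.$$
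*The upper bound holds for separable operations. Both lower bounds are achieved by simultaneous measurements.*

Dutil noted that his proof allows smoothing with one common state, and the last inequality is of that type. The first two inequalities are the ones needed when the fidelity is exponentially small.

**Proof.** *Upper bound.* Fix a separable operation, and let $f>0$ be its fidelity. Define $\Omega\ge0$ by letting $\langle\eta|\Omega|\eta\rangle$ be the fidelity with the fixed target when the input $\psi$ is replaced by $\eta$.

Suppose $\eta$ is a product across $RT\,|\,\overline TB$. Consider the cut separating $R$ and the senders in $T$ from everyone else. Each Kraus operator produces a vector $X_x$ of Schmidt rank at most $K_T=\prod_{i\in T}K_i$ across this cut. The marginal of the target on the first side is $\psi^R\otimes I/L_T$, where $L_T=\prod_{i\in T}L_i$. Viewing $X_x$ as a matrix, its squared overlap with the target is at most
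$$\big\|(\psi^R\otimes I/L_T)^{1/2}X_x\big\|_1^2\le\frac{K_T}{L_T}\big\|(\psi^R)^{1/2}X_x\big\|_2^2.$$
The operation is trace preserving and does not act on $R$. Summing over $x$ therefore gives
$$\langle\eta|\Omega|\eta\rangle\le2^{e(T)}\|(\psi^R)^{1/2}\eta\|^2.$$

Put $\phi=\Omega\psi/\sqrt f$ and $\chi=(\psi^R)^{-1/2}\phi$. The Cauchy–Schwarz inequality gives $|\langle\phi|\eta\rangle|^2\le\langle\eta|\Omega|\eta\rangle$, so $\|\chi\|_{RT}^2\le2^{e(T)}$ for every $T$. Since $|\langle\chi|\xi\rangle|^2=f$, we have $f\le J(e)$.

*The protocol.* Sender $i$ prepares $\Phi^{L_i}$ locally and keeps one half as his output. He applies the random measurement to everything else he holds.

In the notation of Section 2.2, let $A$ consist of $R$ and the senders' outputs. Write $\Phi^K$ and $\Phi^L$ for the products of the shared and the locally prepared pairs. The outcome is $X=(\psi\otimes\Phi^K\otimes\Phi^L)(g)$. Put $\omega=\psi^R\otimes I/L$. By Uhlmann's theorem, the receiver can achieve fidelity $\mathbb E\|\omega^{1/2}X\|_1^2$.

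For any $\chi$, put $v=\sqrt L\,\chi\otimes\Phi^K\otimes\Phi^L$ and $Y=v(g)$. Then
$$\mathbb E\langle Y,\omega^{1/2}X\rangle=\langle\chi|\xi\rangle,\qquad\|v\|_{AT}^2=2^{-e(T)}\|\chi\|_{RT}^2.\tag{2}$$

*First lower bound.* Take $\chi$ optimal for $J(e)$. Then $\|v\|_{AT}\le1$ for all $T$, and $\|v\|^2\le d_RL$. By (2) and the Hölder and Cauchy–Schwarz inequalities,
$$J(e)\le\mathbb E\|Y\|_\infty^2\;\mathbb E\|\omega^{1/2}X\|_1^2.$$
Lemma 2.1(a) bounds the first factor by $2\lceil\log(2d_RL)\rceil^m$.

*Second lower bound.* Take $\chi$ optimal for $J(e-c\mathbf 1)$, with $\langle\chi|\xi\rangle\ge0$. Then $v^A\le I$. By Lemma 2.1(b), the matrix $\Delta=YY^\dagger-v^A$ satisfies
$$\mathbb E\Delta^2\le\sum_{T\ne\emptyset}2^{-c|T|}\,v^A\le\delta^2I.$$
Append the columns $(I-v^A)^{1/2}$ to $Y$ and zero columns to $X$. The first identity in (2) is unchanged, and now $Y=(I+\Delta)^{1/2}U$ with $UU^\dagger=I$. Since $(\sqrt{1+x}-1)^2\le x^2$ for $x\ge-1$, we get $\mathbb E\|\omega^{1/2}(Y-U)\|_2^2\le\delta^2$. Using $\mathbb E\|X\|_2^2=1$,
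$$\sqrt F\ge\mathbb E\operatorname{Re}\langle U,\omega^{1/2}X\rangle\ge\langle\chi|\xi\rangle-\delta.\qquad\square$$

### 3.3 Asymptotic analysis

It remains to evaluate $J$ on tensor powers. We do this in a form that also covers assisted distillation, using the notation of Section 2.3.

**Proposition 3.3.** *Let $\mathcal F$ be a nonempty family of subsets of $V$, closed under unions and intersections. Let $\Theta$ be the convex hull of its indicator vectors. For $b\in\mathbb R^V$, put*
$$J_n=\max\big\{|\langle w|v^{\otimes n}\rangle|^2:\ \|w\|_S^2\le2^{nb(S)}\text{ for all }S\in\mathcal F\big\}.$$
*Then*
$$\lim_{n\to\infty}\frac1n\log J_n=\sup_n\frac1n\log J_n=\min_{\theta\in\Theta}\big[\Gamma_\theta(v)+\theta\cdot b\big].$$

We need three lemmas. The first uses complex interpolation, in the manner of [18].

**Lemma 3.4.** *For every vector $w$,*
$$|\langle w|v^{\otimes n}\rangle|^2\le2^{n\Gamma_\theta(v)}\prod_{j=0}^k\|w\|_{S_j}^{2\lambda_j}.$$

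**Proof.** Choosing tensor powers for the $\sigma_j$ shows that $\Gamma_\theta(v^{\otimes n})\le n\Gamma_\theta(v)$, so we may take $n=1$. Fix the $\sigma_j$, and for $x\in\mathbb R^k$ put
$$h(x)=\sup_{y\in\mathbb R^k}\log\big\|\sigma_k^{(x_k+iy_k)/2}\cdots\sigma_1^{(x_1+iy_1)/2}w\big\|.$$
The three-lines theorem, applied along each real direction, shows that $h$ is convex.

Clearly $h(0)=\log\|w\|_\emptyset$. At the $j$th unit vector, the factors applied before $\sigma_j^{1/2}$ are unitaries on $S_j$, and those applied afterwards are also unitary. As $\operatorname{Tr}\sigma_j=1$, the value of $h$ there is at most $\log\|w\|_{S_j}$. Convexity gives
$$\big\|\sigma_k^{\lambda_k/2}\cdots\sigma_1^{\lambda_1/2}w\big\|\le\prod_{j=0}^k\|w\|_{S_j}^{\lambda_j}.$$
The inner product of the vector on the left with $\sigma_k^{-\lambda_k/2}\cdots\sigma_1^{-\lambda_1/2}v$ is $\langle w|v\rangle$. Apply the Cauchy–Schwarz inequality and take the infimum. $\square$

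The second lemma obtains a normal form by minimizing a norm, as is done for local filters in [19]. From here on, powers of singular operators are taken on their supports.

**Lemma 3.5 (Normal form).** *For every $v\neq0$ and $\theta$, there are a unit vector $z$ and a number $N>0$ such that*
$$v=N\,(z^{S_1})^{\lambda_1/2}\cdots(z^{S_k})^{\lambda_k/2}\,z.\tag{3}$$
*Any such representation satisfies $\Gamma_\theta(v)\le\log N^2$.*

**Proof.** Consider factorizations $v=Na_1\cdots a_kz$ with $N>0$ and $\|z\|=1$, where $a_j$ acts on $S_j$. We require $a_j=I$ if $\lambda_j=0$. Otherwise we require $a_j$ to have Schatten norm $\|a_j\|_{p_j}=1$, where $p_j=2/\lambda_j$.

By compactness, some factorization has minimal $N$. We may assume that all $a_j\ge0$. To arrange this, take polar decompositions from left to right, absorbing each unitary into the next nontrivial factor or into $z$.

Fix $j$ with $\lambda_j>0$ and a Hermitian operator $H$ on $S_j$. The substitutions
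$$a_j\to a_je^{-tH},\qquad a_l\to e^{tH}a_le^{-tH}\ \ (l>j),\qquad z\to e^{tH}z$$
preserve the product. Hence the product of the norms is minimal at $t=0$.

At a point $a\ge0$ with $\|a\|_p=1$, the derivative of the $p$-norm in a direction $a'$ is $\operatorname{Re}\operatorname{Tr}(a^{p-1}a')$. This vanishes for $a'=[H,a]$. Stationarity therefore reads
$$\operatorname{Tr}(a_j^{p_j}H)=\langle z|H|z\rangle.$$
As $H$ is arbitrary, $a_j=(z^{S_j})^{\lambda_j/2}$.

The support projector of $z^{S_j}$ fixes $z$ and the range of $z^{S_l}$ for each $l>j$. It therefore acts as the identity on the vector to the right of the $j$th factor. This gives (3), including the factors with $\lambda_j=0$.

For the last claim, let $\sigma_j$ be $(1-\epsilon)z^{S_j}$ plus $\epsilon$ times the normalized projector onto its kernel. If there is no kernel, let $\sigma_j=z^{S_j}$. By the same support property, the factors in Definition 2.2 cancel those in (3) one at a time, up to powers of $1-\epsilon$. Let $\epsilon\to0$. $\square$

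The third lemma handles the crossing cuts. It is an operator counterpart of Edmonds' greedy construction for submodular functions (see [16]).

**Lemma 3.6 (One chain controls all cuts).** *Let $z$ be a unit vector. For $1\le j\le k$, let $P_j$ project onto an eigenspace of $z^{S_j}$ with eigenvalue $q_j>0$, and put $q_0=1$. Then $w=P_1\cdots P_kz$ satisfies*
$$\|w\|_S^2\le\prod_{j\in S}\frac{q_j}{q_{j-1}}\qquad\text{for every }S\subseteq V.$$

**Proof.** Put $Q_j=P_1\cdots P_j$ and $G_j=Q_jQ_j^\dagger$, regarded as operators on $S_j$, with $Q_0=G_0=1$. From $P_j\le I$ we get
$$G_j\le G_{j-1}\otimes I.$$
From $P_j\le z^{S_j}/q_j$ we get
$$\operatorname{Tr}_jG_j\le\frac1{q_j}Q_{j-1}z^{S_{j-1}}Q_{j-1}^\dagger=\frac{q_{j-1}}{q_j}G_{j-1}.$$
Now $w^V=q_kG_k$. For $j=k,\dots,1$, use the first inequality when $j\in S$ and the second when $j\notin S$. The result is
$$w^S\le q_k\prod_{j\notin S}\frac{q_{j-1}}{q_j}\,I=\prod_{j\in S}\frac{q_j}{q_{j-1}}\,I.\qquad\square$$

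**Proof of Proposition 3.3.** The sequence $J_n$ is positive and supermultiplicative. So the limit exists and equals the supremum, which we call $\gamma$.

*Upper bound.* Let $\theta\in\Theta$. Each $S_j$ with $\lambda_j>0$ is a level set $\{i:\theta_i\ge t\}$ with $0<t\le1$. We check that these level sets belong to $\mathcal F$.

If $i$ is in such a level set, every element of the smallest member of $\mathcal F$ containing $i$ has weight at least $\theta_i$. A nonempty level set is therefore a union of members of $\mathcal F$. If the level set is empty, no system lies in every member, so $\emptyset\in\mathcal F$.

Lemma 3.4 now gives $\gamma\le\Gamma_\theta(v)+\theta\cdot b$.

*Test vectors.* Fix $\theta$ and a representation (3). The vector
$$u=(z^{S_1})^{-\lambda_1/2}\cdots(z^{S_k})^{-\lambda_k/2}z$$
satisfies $\langle u|v\rangle=N$. Inserting the spectral decompositions of the operators $(z^{S_j})^{\otimes n}$ gives
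$$u^{\otimes n}=\sum_{q_1,\dots,q_k}\Big(\prod_jq_j^{-\lambda_j/2}\Big)P_1\cdots P_k\,z^{\otimes n}.$$
This sum has polynomially many terms, so one of them has overlap at least $N^n/\mathrm{poly}(n)$ with $v^{\otimes n}$.

For that term, put $w=P_1\cdots P_kz^{\otimes n}$ and $y_j=\log(q_{j-1}/q_j)$. Then $\theta\cdot y=-\sum_j\lambda_j\log q_j$. Together with Lemma 3.6, this gives
$$\|w\|_S^2\le2^{-y(S)}\ \text{ for all }S\subseteq V,\qquad\log|\langle w|v^{\otimes n}\rangle|^2+\theta\cdot y\ge n\log N^2-O(\log n).\tag{4}$$

*Lower bound.* Let $\mathcal K\subseteq\mathbb R^{\mathcal F}$ be the closure of the set of points with coordinates
$$x_S=\frac1n\log\frac{|\langle w|v^{\otimes n}\rangle|^2}{\|w\|_S^2}+b(S),$$
over all $n$ and all $w$ with nonzero overlap. Tensor products of such vectors realize all rational convex combinations, so $\mathcal K$ is convex. Rescaling $w$ to be feasible shows that $\min_Sx_S\le\gamma$ on $\mathcal K$.

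Thus $\mathcal K$ is disjoint from the open orthant $\{x:x_S>\gamma\text{ for all }S\}$. A separating hyperplane gives a probability distribution $\mu$ on $\mathcal F$ with $\mu\cdot x\le\gamma$ on $\mathcal K$.

Take $\theta=\sum_S\mu_S\mathbf 1_S$, and let $x$ be the point given by the vector $w$ in (4). Since $y(S)$ and $b(S)$ are additive in $S$,
$$\gamma\ge\mu\cdot x\ge\log N^2+\theta\cdot b-O\Big(\frac{\log n}n\Big).$$
Let $n\to\infty$ and use $\log N^2\ge\Gamma_\theta(v)$. This $\theta$ attains the minimum. $\square$

**Corollary 3.7.** *Every representation (3) has $\log N^2=\Gamma_\theta(v)$. The function $\Gamma_\theta(v)$ is additive under tensor products and convex in $\theta$.*

**Proof.** Lemma 3.4 and (4) give $\log N^2\le\Gamma_\theta(v)$, and Lemma 3.5 gives the reverse inequality. A tensor product of normal forms is a normal form, which proves additivity.

The same two bounds show that $\Gamma_\theta(v)$ is the supremum of $\frac1n(\log|\langle w|v^{\otimes n}\rangle|^2+\theta\cdot y)$ over all $(n,w,y)$ satisfying the first condition in (4). This is a supremum of affine functions of $\theta$. $\square$

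**Proof of Theorem 3.1.** Apply Proposition 3.3 to $v=\xi$ and $\mathcal F=\{RT:T\subseteq\{1,\dots,m\}\}$, with $b_R=0$ and $b_i=r_i$. Then $\Theta=\{1\}\times[0,1]^m$, so $\frac1n\log J_n$ has limit and supremum $-E(r)$. Since $J(e)$ is nondecreasing in each cost, Proposition 3.2 gives $F_n(r)\le J_n$.

For achievability, take $e_i=\lfloor nr_i\rfloor$, with one of $K_i,L_i$ equal to one. Rescaling $\chi$ shows that this rounding lowers $J$ by a factor of at most $2^m$. Since $\log(d_R^nL)=O(n)$, Proposition 3.2 gives $F_n(r)\ge J_n/O(n^m)$. $\square$

## 4 Assisted Entanglement Distillation

### 4.1 The task

Alice, Bob and $m$ helpers share a pure state $\psi$ of $AC_1\cdots C_mB$. Let $F_A(\psi,M)$ be the supremum, over LOCC among all parties, of the fidelity with a state $\Phi^M$ held by Alice and Bob. As in [1], a protocol is a *broadcast protocol* if each helper measures once, without receiving any message, and announces the outcome. Alice and Bob then proceed by LOCC.

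For $r>0$, put $M_n=\lceil2^{nr}\rceil$ and $F_{A,n}(r)=F_A(\psi^{\otimes n},M_n)$.

**Theorem 4.1.** *For every pure state and every number of helpers, the following hold.*

*(i) With weight $\theta_A$ on $A$ and $\theta_i$ on $C_i$,*
$$\lim_{n\to\infty}-\frac1n\log F_{A,n}(r)=\max_{0\le\theta_i\le\theta_A\le1}\big[\theta_Ar-\Gamma_\theta(\psi)\big].$$

*(ii) If $r$ is not one of the finitely many values $H_\infty(AT)$, then*
$$\lim_{n\to\infty}-\frac1n\log\big(1-F_{A,n}(r)\big)=\min_T\,\sup_{s\ge0}\,s\big[H_{1+s}(AT)-r\big].$$

*(iii) The optimal rate of exact, deterministic distillation is $\min_TH_\infty(AT)$.*

*All three are attained by broadcast protocols, and the converses hold for separable operations.*

### 4.2 Distillation by random measurements

Define
$$J_A(M):=\max\big\{|\langle\phi|\psi\rangle|^2:\ \|\phi\|\le1,\ \|\phi\|_{AT}^2\le1/M\text{ for all }T\big\}.$$
Without helpers, this is the known optimal distillation fidelity [20].

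**Proposition 4.2 (One-shot min-cut bounds).** *For $0<\delta\le1$,*
$$\frac{J_A(M)}{3\lceil\log2M\rceil^m}\le F_A(\psi,M)\le J_A(M),\qquad\sqrt{F_A(\psi,M)}\ge\sqrt{J_A(2^{m+2}M/\delta^3)}-\delta.$$
*The upper bound holds for separable operations, and the lower bounds for broadcast protocols.*

**Proof.** For the upper bound, define $\Omega$ and $\phi=\Omega\psi/\sqrt f$ as in Proposition 3.2. Since $\Omega\le I$, we have $\|\phi\|\le1$. An input $\eta$ that is a product across $AT\,|\,\overline TB$ produces a separable output, so $\langle\eta|\Omega|\eta\rangle\le\|\eta\|^2/M$. Hence $\phi$ is feasible, and $|\langle\phi|\psi\rangle|^2=f$.

For the lower bounds, let the helpers measure at random, with outcome $X=\psi(g)$. A matrix $Z$ with $\|Z\|_2\le1$ and $\|Z\|_\infty^2\le1/M$ can be completed, on extra local dimensions, to a unit vector to which Nielsen's theorem applies. Running that conversion on $X$ contributes fidelity at least $|\langle Z,X\rangle|^2$. By rescaling and the Cauchy–Schwarz inequality, every random matrix $Z=Z(g)$ satisfies
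$$|\mathbb E\langle Z,X\rangle|^2\le F_A(\psi,M)\;\mathbb E\big[\|Z\|_2^2+M\|Z\|_\infty^2\big].\tag{5}$$
Take $Z=\phi(g)$ with $\phi$ optimal for $J_A(M)$. Lemma 2.1(a) gives the first lower bound.

For the second, take $\phi$ optimal for $M'=2^{m+2}M/\delta^3$. Obtain $Z$ from $\phi(g)$ by deleting the singular values whose squares exceed $\delta/M$. Lemma 2.1(a) with $\ell=2$ gives
$$\mathbb E\|\phi(g)-Z\|_2^2\le\frac M\delta\cdot\frac{2^m}{M'}=\frac{\delta^2}4.$$
Thus (5) yields $\sqrt{F_A}\ge(\sqrt{J_A(M')}-\delta/2)/\sqrt{1+\delta}$, which implies the claim. $\square$

### 4.3 Asymptotic analysis

**Proof of Theorem 4.1.** *(i)* Combine Propositions 4.2 and 3.3, with $\mathcal F=\{\emptyset\}\cup\{AT\}_T$, $b_A=-r$ and $b_i=0$. Rounding $2^{nr}$ changes $J_A$ by a factor of at most two.

*Converses for (ii) and (iii).* Write $E_T(r)=\sup_{s\ge0}s[H_{1+s}(AT)-r]$. If $\phi$ is optimal for $J_A(M)$, then $\|\psi-\langle\phi|\psi\rangle\phi\|^2\le1-J_A(M)$. Applying (1) across the cut $AT$, on $n$ copies, gives
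$$1-F_{A,n}(r)\ge\tfrac14\,\tau\big((\psi^{AT})^{\otimes n},4/M_n\big).$$
For $r>H_\infty(AT)$, Cramér's theorem shows that the right side has the finite exponent $E_T(r)$. For $r<H_\infty(AT)$ we have $E_T(r)=\infty$, and there is nothing to prove. Both converses follow.

*Achievability for (ii).* If a nonempty set of helpers has a pure marginal, it factors out of $\psi$ and can be ignored. Every cut of the remaining state has the spectrum of a cut of $\psi$. We may therefore assume that $\operatorname{Tr}(\psi^T)^2<1$ for all $T\ne\emptyset$.

Let $X=\psi^{\otimes n}(g)$. Since $q$ is arbitrary in Lemma 2.1(d), the probability $\pi_n=\Pr[\|X\|_2^2<1/2]$ decays faster than every exponential.

Alice projects away the singular values of $X$ whose squares exceed $1/(4M_n)$. Their weight is $W=\tau(XX^\dagger,1/(4M_n))$. If the remaining weight is at least $1/4$, Nielsen's theorem converts the remainder exactly, and only $W$ is lost. Otherwise $\|X\|_2^2<W+1/4$, so either $\|X\|_2^2<1/2$ or $\|X\|_2^2<2W$. Hence
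$$1-F_{A,n}(r)\le2\,\mathbb EW+\pi_n.$$

Apply Lemma 2.1(c) with $t=2^{n\epsilon}$ and $a=(4t)^{-m}/(4M_n)$. For each cut separately, and any $s\ge0$,
$$\tau\big((\psi^{AT})^{\otimes n},a\big)\le a^{-s}\,2^{-nsH_{1+s}(AT)}.$$
So the exponent of $\mathbb EW$ is at least $\min\{\min_TE_T(r+m\epsilon),\ \epsilon(\ell-1)\}$. Let $\ell\to\infty$ and then $\epsilon\to0$. Each $E_T$ is a supremum of affine functions, and so is lower semicontinuous. This proves (ii).

*Achievability for (iii).* Let $r<h=\min_TH_\infty(AT)$. By Lemma 2.1(a) and Markov's inequality,
$$\Pr\big[M_n\|X\|_\infty^2>\|X\|_2^2\big]\le\pi_n+(2M_n)^\ell(\ell!)^m2^{-n(\ell-1)h}.$$
As $\ell$ is arbitrary, this probability decays faster than every exponential. The event depends only on the directions of the $g_i$. The same bound therefore holds for each joint outcome of measurements in independent Haar-random bases.

There are only exponentially many joint outcomes. For large $n$, the union bound gives bases for which every outcome satisfies $M_n\|X\|_\infty^2\le\|X\|_2^2$. Nielsen's theorem then applies to all outcomes. $\square$

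### 4.4 Example I: a repeater chain

Let $m$ repeaters join Alice to Bob through $m+1$ identical pure links, each with nonuniform squared Schmidt coefficients $p_x>0$. Put
$$G(t)=(1+t)\log\sum_xp_x^{1/(1+t)}.$$
Give Bob weight zero, and consider a link whose endpoint weights differ by $t$. It has a normal form (3) with $z\propto\sum_xp_x^{1/(2+2t)}|xx\rangle$ and $\log N^2=G(t)$. By Corollary 3.7, $\Gamma_\theta(\psi)$ is the sum of these contributions.

The weight differences add up to at least $\theta_A$, and $G$ is convex and increasing. Equal steps are therefore optimal, and Theorem 4.1(i) gives the exponent
$$(m+1)\max_{0\le t\le1/(m+1)}[tr-G(t)].$$
The best bound from a single cut is $\max_{0\le t\le1}[tr-G(t)]$. On the nonempty interval $H(p)<r\le G'(1/(m+1))$, the true exponent is exactly $m+1$ times this bound.

### 4.5 Example II: feedback for mixed states

For pure states, messages to the helpers improve none of the quantities in Theorem 4.1, although they can help on a single copy [21]. For mixed states, they can change the asymptotic rate itself.

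Fix $k,d\ge2$, and define $\rho^{ABC}$ as follows. Charlie holds $k$ qudits of dimension $d$, indexed by $\mathbb Z_k$. Alice holds a uniformly random label $x\in\mathbb Z_k$ and a qudit maximally entangled with Charlie's qudit $x$. His other $k-1$ qudits are maximally mixed. In addition, Charlie and Bob share $\Phi^d$.

**Proposition 4.3.** *The broadcast rate of this state is $D_A^\infty(\rho)=(\log d)/k$. With one message from Alice to Charlie, the optimal rate is $\log d$.*

**Proof.** If Charlie learns $x$, entanglement swapping gives $\log d$ ebits, which is the most that Bob's system allows. Without the message, Charlie can always swap qudit $0$. Alice and Bob keep the copies with $x=0$, and obtain the rate $(\log d)/k$.

For the converse, purify Charlie's $k$ qudits by systems $Q_0,\dots,Q_{k-1}$. Choose $x$ uniformly, and let $A_j$ consist of the label $x+j$ and the qudit $Q_{x+j}$. This defines a state of $A_1\cdots A_kBC$ whose marginal on each $A_jBC$ is $\rho$.

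After any measurement on $C^n$, the $k$ marginals on $A_j^nB^n$ are still equal, outcome by outcome. The squashed entanglement $E_{\rm sq}$ is at least the distillable entanglement and at most the logarithm of either local dimension [22]. It also satisfies $E_{\rm sq}(A{:}B)+E_{\rm sq}(A'{:}B)\le E_{\rm sq}(AA'{:}B)$ [23]. Every outcome therefore has distillable entanglement at most $n(\log d)/k$.

By [1, Theorem 5.2.5], $D_A^\infty$ is the regularized best average of this quantity over Charlie's measurements. $\square$

The cut upper bound of [1, Proposition 5.4.2] equals $\log d$ for this state. It can thus exceed the broadcast rate by an arbitrarily large factor.

## 5 Conclusion

### 5.1 Summary

For multiparty merging and pure-state assisted distillation, the optimal fidelity is governed by one vector that satisfies a norm bound on every cut. On tensor powers, Lemma 3.6 reduces this problem to nested cuts, and the normal form evaluates it on a single copy. Simultaneous random measurements attain all the exponents found here.

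### 5.2 Future research directions

We have not improved the general first-order lower bound of [1, Theorem 5.4.4] for assisted distillation from mixed states. Proposition 4.3 shows that an exact formula for that problem must depend on who may send messages to the helpers. We also leave open the error exponent of multiparty merging inside its rate region, and the exponents of the split-transfer task of [1].

## Appendix A: Various Technical Results

**Proof of Lemma 2.1.** *(a)* Wick's formula writes $\mathbb E\operatorname{Tr}(YY^\dagger)^\ell$ as a sum of $(\ell!)^m$ full contractions of $2\ell$ tensors, alternately $v$ and $\bar v$. Consecutive tensors share a $B$ index and an $A$ index in turn. The first and last share an $A$ index.

Read a contraction from left to right. The first tensor is a vector and the last is a covector, both of norm $\|v\|$. Each other tensor maps the indices it shares with earlier tensors to those it shares with later ones, and acts as the identity on the remaining indices. Its $A$ and $B$ indices lie on opposite sides of this map, so its operator norm is $\|v\|_{AT}$ for some $T$. Each contraction is therefore at most $a^{\ell-1}\|v\|^2$ in absolute value.

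For the second claim, use $\mathbb E\|Y\|_\infty^2\le(\mathbb E\operatorname{Tr}(YY^\dagger)^\ell)^{1/\ell}$ with $\ell=\lceil\log2D\rceil$.

*(b)* We have $YY^\dagger=\langle g|v^{AC_1\cdots C_m}|g\rangle$, whose mean is $v^A$. In the Wick expansion of its square, let $T$ be the set of indices $i$ for which $g_i$ is paired across the two factors. That term is $\operatorname{Tr}_T[(v^{AT})^2]$. The term with $T=\emptyset$ is the square of the mean.

*(c)* Put $\kappa=\ell!\,t^{1-\ell}$, and first take $m=1$. Let $P$ and $Q$ project onto the eigenvalues at most $a$ of $v^A$ and $v^B$. These projectors act on different systems. So $v'=PQv$ has both squared cut norms at most $a$, and
$$\|v-v'\|^2\le\tau(v^A,a)+\tau(v^{AC_1},a).$$
Obtain $Z$ from $v'(g)$ by deleting the singular values whose squares exceed $ta$. By (a), $\mathbb E\|v'(g)-Z\|_2^2\le\kappa\|v\|^2$. Then (1) gives
$$\mathbb E\,\tau(YY^\dagger,4ta)\le8\big[\tau(v^A,a)+\tau(v^{AC_1},a)+\kappa\|v\|^2\big].$$
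With $\hat\tau(\rho,a)=\tau(\rho,a)+\kappa\operatorname{Tr}\rho$, this implies
$$\mathbb E\,\hat\tau(YY^\dagger,4ta)\le8\big[\hat\tau(v^A,a)+\hat\tau(v^{AC_1},a)\big].$$
For general $m$, condition on $g_1,\dots,g_{m-1}$ and apply this bound to $g_m$. The two resulting terms are instances with $m-1$ helpers, in which $C_m$ is attached to $B$ or to $A$. Induction completes the proof.

*(d)* Apply (b) with a trivial row system and with $AB$ as the column system. It shows that $Z=\|Y\|_2^2-1$ has $\mathbb EZ^2=\sum_{T\ne\emptyset}\operatorname{Tr}(v^T)^2$. The variable $Z$ is a polynomial of degree at most $2m$ in real Gaussians. Gaussian hypercontractivity [24, Theorem 5.10] therefore gives $(\mathbb E|Z|^q)^{1/q}\le(q-1)^m(\mathbb EZ^2)^{1/2}$. Apply Markov's inequality. $\square$
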